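\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rep}{rep}

\title{Online Matching with Size-Based Delay:\\ A Sharp Threshold for Resource Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online min-cost perfect matching with size-based delay (MPMD-Size), introduced by Deryckere and Umboh (APPROX 2023). Here $m$ requests arrive in a metric space of $n$ points. The algorithm pays the distances between the requests it matches and, in each timestep, an arbitrary non-decreasing function of the number of pending requests. The deterministic competitive ratio is known to be $\Theta(2^n)$ on every metric, and the best known upper bound in terms of $m$ is $O(2^m)$. We determine how much longer the algorithm's queue must be allowed to grow for the ratio to become polylogarithmic. Our main result is a deterministic non-clairvoyant algorithm that is $(\eps^{-1}\log m)^{O(1)}$-competitive when it may keep $3+\eps$ times as many requests pending for the same delay cost. It knows neither the metric nor $m$ in advance. The constant $3$ is optimal: with any smaller factor, every deterministic algorithm has ratio $m^{\Omega(1)}$, even a clairvoyant one. Finally, our algorithm has a polylogarithmic ratio with no augmentation whenever the delay functions have polynomial growth, even if they change arbitrarily over time.
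\end{abstract}

\section{Introduction}

In an online problem with delay, the algorithm may postpone requests in order to serve them more cheaply, and it is charged for making them wait. A central example is min-cost perfect matching with delays (MPMD), due to Emek et al.~\cite{EKW}. A total of $m$ requests appear over time in an $n$-point metric space and must be paired up. The cost is the total distance between paired requests plus the total waiting time.

Deryckere and Umboh~\cite{DU} proposed charging delay to the set of pending requests as a whole. They showed that for arbitrary set functions the deterministic competitive ratio cannot be bounded in terms of $n$ and $m$, and they singled out \emph{size-based} delay (MPMD-Size). In this problem, having $k$ pending requests in timestep $t$ costs $f_t(k)$. The function $f_t$ is non-decreasing and otherwise arbitrary. The algorithm is \emph{non-clairvoyant}: it learns $f_t$ only at time $t$. The model contains linear delay, congestion costs, and hard limits on the queue length that change over time.

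The known guarantees for MPMD-Size are far weaker than the logarithmic ones for linear delay. Deryckere and Umboh obtained ratios $O(2^m)$ deterministically and $O(m^4)$ with randomisation. Gan, Sun and Umboh~\cite{GSU} then proved that on every metric the deterministic ratio is $\Theta(2^n)$ and the randomised ratio is $\Omega(n)$.

These lower bounds hold the algorithm to exactly the queue length of the optimum. We ask what happens when it is given some slack, in the tradition of resource augmentation~\cite{ST,KP}. An algorithm with \emph{augmentation $\beta\ge1$} pays $f_t(\lceil k/\beta\rceil)$ for $k$ pending requests, while the optimum still pays $f_t(k)$. For a hard limit, this means that the algorithm's waiting room is $\beta$ times as large. We first show that a small amount of slack is not enough. Even doubling the waiting room leaves a polynomial ratio.

\begin{theorem}\label{thm:lower}
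For every fixed $1\le\beta<3$, every deterministic algorithm for MPMD-Size with augmentation $\beta$ has competitive ratio $\Omega(m^{(3-\beta)/33})$. This holds even if the metric and all delay functions are known in advance.
\end{theorem}

Our main result is that any augmentation above $3$ brings the ratio down to polylogarithmic.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, there is a deterministic non-clairvoyant algorithm for MPMD-Size with augmentation $3+\eps$ and competitive ratio $O(\eps^{-12}\log^{18}(m/\eps))$. It needs no prior knowledge of the metric or of $m$. On a known $n$-point metric of aspect ratio $\Phi$, the ratio $O(\eps^{-12}\log^{18}(n\Phi))$ can be achieved for any number of requests.
\end{theorem}

On a metric of polynomial aspect ratio, constant augmentation thus reduces the deterministic ratio from $\Theta(2^n)$ to $\log^{O(1)}n$. No constant augmentation gives a constant ratio. Indeed, augmentation changes linear delay costs only by a constant factor, and for linear delay there is a lower bound of $\Omega(\log m/\log\log m)$~\cite{Ashlagi}.

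For a large class of delay functions, no augmentation is needed. Take $\eps=1$ in Theorem~\ref{thm:main} and note that $k\le4\lceil k/4\rceil$.

\begin{corollary}\label{cor:doubling}
Suppose $f_t(2k)\le Cf_t(k)$ for all $t$ and $k$. Then MPMD-Size has a deterministic non-clairvoyant $O(C^2\log^{18}m)$-competitive algorithm without augmentation.
\end{corollary}

This covers all concave functions of the queue length and all polynomials of bounded degree with non-negative coefficients, chosen afresh by the adversary in each timestep. To our knowledge, the best previous deterministic bounds for these classes were the exponential ones above.

We have not optimised the exponents, and we make no claim about running time. The case $\beta=3$ itself remains open.

\subsection{Our Techniques}

Following Gan et al.~\cite{GSU}, we record only the set $Z$ of points at which an odd number of requests have been matched. If $X$ is the set of points at which an odd number have arrived, the queue length is the Hamming distance between $X$ and $Z$. Changing $Z$, on the other hand, costs a matching distance. The algorithm has three parts.

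\paragraph{Step 1: A fractional algorithm.}
We maintain a distribution over sets $Z$ which moves slowly along a virtual clock. It makes progress whenever its expected queue is longer than that of the optimum by a factor $1+\eps$. We cannot afford to lose more than this factor. In particular, the tree algorithm of Azar et al.~\cite{ACK} for linear delay loses the height of the tree. We describe the distribution by its marginals on a random tree, and choose their direction of motion by a minimax argument in the spirit of Blackwell~\cite{Blackwell}.

\paragraph{Step 2: Deterministic rounding.}
This is the main technical step. We turn any slowly moving distribution into a single slowly moving set. For every $X$ simultaneously, the queue of this set is at most three times the expected queue, up to a small error. The factor $3$ comes from an inequality about rounding bits subject to a parity constraint (Lemma~\ref{lem:parity}). The inequality reproduces itself from one scale to the next, so the factor is lost only once. A deterministic algorithm cannot rely on a fixed hierarchy of clusters, since the adversary can direct all activity to the cluster boundaries. We therefore rebuild each scale periodically, with a period proportional to the scale. Each rebuild uses a clustering chosen for the current distribution.

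\paragraph{Step 3: Running the clock.}
In each timestep we run the virtual clock until the virtual cost covers the real delay cost. If our queue is more than $3+\eps$ times that of the optimum, the fractional algorithm makes progress. Otherwise the optimum's own delay pays for the clock.

\paragraph{The lower bound.}
The rounding inequality is tight when a cluster and its two halves each have the unexpected parity with probability $1/3$. The adversary nests this configuration inside itself. Each level adds one request to the algorithm's queue and, on average, a third of a request to the optimum's.

\subsection{Related Work}

For linear delay on a known metric, Emek et al.~\cite{EKW} gave a randomised $O(\log^2n+\log\Phi)$-competitive algorithm. Azar et al.~\cite{ACK} improved this to $O(\log n)$, and Ashlagi et al.~\cite{Ashlagi} proved a nearly matching lower bound. For deterministic algorithms on unknown metrics, Bienkowski et al.~\cite{BKLS} obtained ratio $O(m)$, and Azar and Jacob Fanani~\cite{AJ} obtained $O(m^{0.59})$. Dufay and Wattenhofer~\cite{DW} reached $O(\log^5m)$. Recently, Ahmadian et al.~\cite{Ahmadian} achieved $O(\log m)$, and Kuo~\cite{Kuo} did the same for the bipartite problem.

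Several papers charge each request a non-linear function of its own waiting time. Liu et al.~\cite{Liu} treated convex functions. Azar et al.~\cite{ARV} treated concave functions, for which deterministic algorithms appear in~\cite{DU,Ahmadian}. Azar et al.~\cite{Noncrossing} allow a family of non-identical functions. In all these models the delay is a sum over requests, which is not the case in MPMD-Size.

The closest works to ours are~\cite{DU,GSU}. Both reduce MPMD-Size to a metrical task system with exponentially many states. In this way Gan et al.\ also obtain a randomised $O(n^2)$-competitive algorithm. We use their encoding of the problem, but no algorithm for general task systems. Comparing against an optimum with a smaller buffer is familiar from reordering buffer management~\cite{EW}. We know of no earlier result of this kind for matching with size-based delay.

\section{Preliminaries}

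We define the problem, restate it in terms of parities, and introduce the random clusterings used later.

\subsection{Matching with Size-Based Delay}

An even number $m$ of requests arrive at points of a metric space $(V,d)$ in timesteps $t=1,2,\dots$. In step $t$ the algorithm sees the new requests and a non-decreasing function $f_t:\mathbb{N}\to[0,\infty]$ with $f_t(0)=0$. It then irrevocably matches some pairs of pending requests and pays their distances. If $k$ requests remain pending, it pays $f_t(\lceil k/\beta\rceil)$, where $\beta$ is its augmentation. We assume that $\sum_{t\ge t_0}f_t(1)=\infty$ for every $t_0$, so a solution of finite cost matches every request. The optimal offline cost with $\beta=1$ is denoted by $\OPT$ and is assumed finite.

For finite sets of points, $Y+Z$ denotes the symmetric difference. A set is \emph{even} if it has even size. For an even set $Z$, let $\|Z\|$ be the cost of a min-cost perfect matching on $Z$. Shortcutting the paths in a union of two matchings shows that $\|Y+Z\|\le\|Y\|+\|Z\|$. Let $X_t$ be the set of points that have received an odd number of requests by step $t$.

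\begin{definition}[Schedule]
A \emph{schedule} is a sequence of even sets $Y_0=\emptyset,Y_1,Y_2,\dots$, called \emph{states}. Its cost in step $t$ is the \emph{transition cost} $\|Y_{t-1}+Y_t\|$ plus the \emph{delay cost} $f_t(\lceil|X_t+Y_t|/\beta\rceil)$.
\end{definition}

The \emph{state of a matching} is the set of points that hold an odd number of matched requests. The states of any solution form a schedule of no greater cost. The converse is due to~\cite{DU,GSU}, and we include the short proof.

\begin{lemma}\label{lem:convert}
A schedule can be converted online into a solution that has at most $|X_t+Y_t|$ pending requests after each step $t$, and whose distance cost is at most the transition cost of the schedule.
\end{lemma}
\begin{proof}
Always match co-located requests. If $Y$ is the state of our matching, there is then one pending request at each point of $U=X_t+Y$. Put $U'=X_t+Y_t$, so that $Y+Y_t=U+U'$. While $|U|>|U'|$, a min-cost perfect matching on $U+U'$ has an edge inside $U\setminus U'$, and we match its two requests. This lowers $\|Y+Y_t\|$ by the amount we pay. A transition of the schedule raises $\|Y+Y_t\|$ by at most its cost.
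\end{proof}

\subsection{Random Maps}\label{sec:maps}

An instance is \emph{$(n,\Phi)$-bounded} if it uses at most $n$ points and all distances between distinct points lie in $[1,\Phi]$. The numbers $n$ and $\Phi$ are known, and the points are revealed as they receive requests. We write $\kappa=1+\ln(n\Phi)$. The next lemma is a standard online form of Bartal's random partition~\cite{Bartal,IMSZ}.

\begin{lemma}\label{lem:map}
For $0<r\le\Phi$ there is a random map $\pi:V\to V$ such that $d(u,\pi(u))\le r$ and $\Pr[\pi(u)\ne\pi(v)]\le\kappa\,d(u,v)/r$ for all $u,v$. The point $\pi(u)$ is fixed when $u$ is revealed, and is among the points revealed by then.
\end{lemma}
\begin{proof}
Each point $c$ draws an independent exponential radius $R_c$ with rate $\ln(n\Phi)/r$. Let $\pi(u)$ be the earliest $c$ with $d(u,c)\le\min(R_c,r)$. Fix $u\neq v$. Some radius exceeds $r$ with probability at most $1/\Phi\le d(u,v)/r$. With untruncated radii, consider the earliest ball containing $u$ or $v$. By memorylessness, it misses the other point with probability at most $d(u,v)\ln(n\Phi)/r$.
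\end{proof}

We call $\pi$ a \emph{random map of radius $r$}. For $r<1$ it is the identity. Every map acts on sets modulo $2$: $\pi(Y)$ is the set of points with an odd number of preimages in $Y$. Thus $\pi(Y+Z)=\pi(Y)+\pi(Z)$ and $|\pi(Y)|\le|Y|$.

\begin{definition}[Size at scale $r$]
For a finite set $Y$, let $|Y|_r=\min_{P\text{ even}}\big(|Y+P|+\|P\|/r\big)$.
\end{definition}

The minimum is attained by some $P\subseteq Y$. The quantity $|Y|_r$ is subadditive in $Y$ and non-increasing in $r$. It is at most $|Y|$, and at most $\|Y\|/r$ when $Y$ is even.

\begin{lemma}\label{lem:mapsets}
A random map of radius $r$ satisfies $\E|\pi(Y)|\le2\kappa|Y|_r$ and $\E\|Y+\pi(Y)\|\le3\kappa r|Y|_r$.
\end{lemma}
\begin{proof}
Take an optimal $P$, and split $Y$ into the points of $Y+P$ and the edges of an optimal matching on $P$. A single point contributes at most $1$ to the first quantity and $r$ to the second. An edge $uv$ contributes $0$ and $d(u,v)$ if $\pi(u)=\pi(v)$, and at most $2$ and $2r$ otherwise. Now apply Lemma~\ref{lem:map}.
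\end{proof}

\section{A Lower Bound for Augmentation Below 3}

This section contains the proof of Theorem~\ref{thm:lower}. Let $h=\lceil27/(3-\beta)\rceil$ and let $\Lambda$ be a large integer. The points are the leaves of $\Lambda$ complete binary trees of depth $h$. Two distinct leaves are at distance $\Lambda^{h-i}$, where $i\in\{0,\dots,h\}$ is the least depth at which their ancestors differ. For a set $z$ and a node $v$, let $z(v)$ be the parity of the number of points of $z$ below $v$.

\paragraph{A bad input for a state $z$.}
In each tree we define a path $v_0,\dots,v_h$ starting at the root. Given $v_{i-1}$, give its left child the label $g=0$ and its right child the label $g=1+z(v_{i-1})\bmod2$. The labels do not add up to $z(v_{i-1})$, so exactly one child $s_i$ has $z(s_i)\ne g(s_i)$. The other child is $v_i$. Let $X(z)$ consist of the leftmost leaves of all the nodes $s_i$ with $g(s_i)=1$, over all trees. Then $X(z)+z$ has an odd number of points below each $s_i$, and so
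\begin{equation}\label{eq:lb-alg}
|X(z)+z|\ge\Lambda h.
\end{equation}

\paragraph{A good state for this input.}
Every internal node independently picks a uniformly random \emph{favourite} child, once and for all. We assign bits $b$ along each path, starting with $b(v_0)=0$. If $b(v_{i-1})\ne z(v_{i-1})$, both children of $v_{i-1}$ get $b=g$. Otherwise the favourite child gets $b=1-g$ and the other child gets $b=g$. In both cases $b(s_i)+b(v_i)\equiv b(v_{i-1})\pmod2$.

Let $z^*$ consist of the leftmost leaves of those nodes among $s_1,\dots,s_h,v_h$ that have $b=1$, over all trees. Then $z^*(v)=b(v)$ wherever $b$ is defined. In particular, $z^*$ has an even number of points in each tree, and at most $h+1$.

\begin{claim}\label{clm:count}
For every fixed $z$, we have $\Pr\big[|X(z)+z^*|>\Lambda(h/3+3)\big]\le e^{-2\Lambda/(h+1)^2}$.
\end{claim}
\begin{proof}
Fix a tree and let $p_i=\Pr[b(v_i)\ne z(v_i)]$. Each child of $v_{i-1}$ has $b\ne g$ with probability $(1-p_{i-1})/2$. Since $z(v_i)=g(v_i)$, this probability equals $p_i$. Summing $2p_i+p_{i-1}=1$ over $i$ gives $\sum_{i=1}^hp_i\le(h+1)/3$. The tree contributes to $X(z)+z^*$ one point for each $i$ with $b(s_i)\ne g(s_i)$, and possibly the point $v_h$. Its contribution therefore lies in $[0,h+1]$ and has mean at most $h/3+2$. The trees are independent, so the claim follows from Hoeffding's inequality.
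\end{proof}

\begin{claim}\label{clm:move}
For all states $y,z$ and all choices of favourites, $\|y^*+z^*\|\le\frac{2(h+1)}{\Lambda}\|y+z\|$.
\end{claim}
\begin{proof}
By subadditivity we may assume that $y+z$ is a single pair, at distance $\Lambda^{h-i}$. Then $y$ and $z$ have the same parity at every node of depth less than $i$. Hence they give the same paths to depth $i-1$ and the same bits $b$ to depth $i$. It follows that $y^*+z^*$ has an even number of points below every node of depth $i$. It meets at most two trees, so it has at most $4(h+1)$ points. These can be paired at distance at most $\Lambda^{h-i-1}$ per pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T=\Lambda^{h+1}$ and $k=\lfloor\Lambda(h/3+3)\rfloor$. By the choice of $h$, we have $\Lambda h>\beta k$. For $t\le T$, let $f_t$ be $0$ up to $k$ and $\infty$ above $k$. For $t>T$, let $f_t(1)=\infty$.

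Let $z_t$ be the state of the algorithm after step $t$. In step $t\le T$, the adversary releases one request at each point of $X_{t-1}+X(z_{t-1})$, so that $X_t=X(z_{t-1})$. In step $T+1$ it releases one request at each point of $X_T$. By~\eqref{eq:lb-alg}, the algorithm must change its state in each of the first $T$ steps to avoid infinite cost. Thus its cost satisfies $\ALG\ge T$.

The input does not depend on the favourites. For large $\Lambda$, Claim~\ref{clm:count} and a union bound give a choice of favourites with $|X_t+z_{t-1}^*|\le k$ for all $t\le T$. The schedule $\emptyset,z_0^*,\dots,z_{T-1}^*,\emptyset$ then has no delay cost. Its first and last transitions each cost at most $(h+1)\Lambda^h=(h+1)T/\Lambda$. By Claim~\ref{clm:move} and Lemma~\ref{lem:convert},
\[
\OPT\le\frac{2(h+1)}{\Lambda}(T+\ALG)\le\frac{4(h+1)}{\Lambda}\ALG.
\]
There are $O(h\Lambda^{h+2})$ requests, and $h+2\le33/(3-\beta)$.
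\end{proof}

\section{A Fractional Algorithm}\label{sec:frac}

From here until Section~\ref{sec:guess}, the instance is $(n,\Phi)$-bounded and $\delta\in(0,1)$ is a parameter. We define a convex relaxation of the queue length and find a direction in which to move. We then show how to realise a fractional point as a random state.

\subsection{The Tree and the Loss}

Let $h$ be the least integer with $8^h/2\ge\Phi$, so $1\le h\le2\kappa$. For $0\le i<h$, draw independent random maps $\psi_i$ of radius $8^i/2$. The nodes at level $i<h$ are the classes of points that agree under all of $\psi_i,\dots,\psi_{h-1}$. The root, at level $h$, contains all points. These nodes form a tree whose leaves are the single points, and the tree grows as points are revealed.

Let $\rep(v)$ be the earliest point of node $v$. A non-root node $v$ at level $i$ has weight $w_v=8^{i+1}$, which bounds the diameter of its parent. Two points $u,u'$ are separated at level $i$ with probability at most $3\kappa\,d(u,u')/8^i$. Write $Y(v)=|Y\cap v|\bmod2$. Then every even set $Y$ satisfies
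\begin{equation}\label{eq:stretch}
\E\sum_{v\ne\mathrm{root}}w_vY(v)\le48\kappa h\|Y\|.
\end{equation}

For each outcome of the tree, we maintain a number $x_v\in[0,1]$ at each non-root node, initially $0$. It stands for the probability that the state is odd on $v$. Given the current input set $X$, put $y_v=|x_v-X(v)|$ and $y_{\mathrm{root}}=X(\mathrm{root})$. The root coordinate is determined by $X$. All vectors below are indexed by the non-root nodes and are extended by this same root coordinate.

\begin{definition}[Loss]
Let $\cF(v)$ consist of $v$ and its children. The \emph{loss} of $y$ is $\ell(y)=\sum_v\ell_v(y)$, where the sum is over all nodes and
\[
\ell_v(y)=\max\Big\{0,\ \max_{S\subseteq\cF(v),\ |S|\text{ odd}}\Big(1-\sum_{u\in S}(1-y_u)-\sum_{u\in\cF(v)\setminus S}y_u\Big)\Big\}.
\]
\end{definition}

Thus $\ell_v$ is the largest violation of an inequality of the parity polytope~\cite{Jeroslow}. For a $0/1$ vector, $\ell_v(y)$ is the parity of $\sum_{u\in\cF(v)}y_u$, and we call $v$ \emph{odd} if it is $1$. The loss is convex. Taking $S=\{v\}$ and using induction shows that $y_v$ is at most the total loss in the subtree of $v$. Also, each coordinate occurs in two terms of the loss. Hence
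\begin{equation}\label{eq:loss}
\|y\|_1\le h\,\ell(y),\qquad|\ell(y)-\ell(y')|\le2\|y-y'\|_1.
\end{equation}
If $x_v=Y(v)$ for a state $Y$, the odd nodes are exactly the leaves in $X+Y$, so $\ell(y)=|X+Y|$.

\subsection{Choosing a Direction}

We first show that erasing a small amount from every coordinate never increases the loss. We write $a_+=\max(a,0)$.

\begin{lemma}\label{lem:shrink}
Let $\eta$ have entries in $[0,1]$, let $\theta>0$, and put $\eta'_v=(\eta_v-\theta)_+$ at all non-root nodes. Then $\ell(\eta')\le\ell(\eta)$.
\end{lemma}
\begin{proof}
Let $a=\eta-\eta'$ and $B=\{v:\ell_v(\eta')>0\}$. We may assume $B\ne\emptyset$. Take $v\in B$ and a set $S$ attaining $\ell_v(\eta')$. Every $u\in S$ has $\eta'_u>0$, so $a_u=\theta$ unless $u$ is the root. Using the same $S$ for $\eta$ gives
\[
\ell_v(\eta')-\ell_v(\eta)\le\sum_{u\in\cF(v)}a_u-2\sum_{u\in S}a_u\le\sum_{c\text{ child of }v}a_c-\theta\cdot\mathbf 1[v\ne\mathrm{root}].
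\]
Sum this over $v\in B$. The last terms add up to at most $-\theta(|B|-1)$.

Consider the children $c$ of nodes in $B$. At most $|B|-1$ of them have a subtree that meets $B$. Indeed, sending $c$ to a highest node of $B$ in its subtree is injective, and it misses a highest node of $B$. Each such child has $a_c\le\theta$. The remaining children have disjoint subtrees that avoid $B$, and $a_c\le\eta_c$ is at most the loss of $\eta$ in the subtree of $c$. Altogether, $\sum_{v\in B}(\ell_v(\eta')-\ell_v(\eta))\le\sum_{v\notin B}\ell_v(\eta)$.
\end{proof}

Set
\[
\theta=\frac{\delta^2}{128h^2},\qquad\gamma=\frac{\delta^2\theta}{32h}.
\]

\begin{lemma}\label{lem:direction}
For every $y$ there is a vector $y^+$ with entries in $[0,1]$ and $\|y^+\|_1\le h\,\ell(y)$ such that, for all $\eta$ with entries in $[0,1]$,
\begin{equation}\label{eq:direction}
\sum_v(y^+_v-y_v)(y_v-\eta_v+\theta-2\theta\eta_v)\le\gamma\big(\ell(\eta)-(1-\delta)\ell(y)\big).
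\end{equation}
\end{lemma}
\begin{proof}
The left side minus the right side is continuous, affine in $y^+$ and concave in $\eta$. Both vectors range over compact convex sets. By the minimax theorem~\cite{Sion}, it suffices to find a suitable $y^+$ for each fixed $\eta$.

If $\ell(\eta)\ge(1-\delta)\ell(y)$, take $y^+=y$. Otherwise take $y^+=(\eta-\theta)_+$ and let $\Delta=y^+-y$. By~\eqref{eq:loss} and Lemma~\ref{lem:shrink},
\[
\|y^+\|_1\le\|\eta\|_1\le h\,\ell(y),\qquad\|\Delta\|_1\ge\delta\,\ell(y)/2.
\]
We have $y_v-\eta_v+\theta=-\Delta_v+(\theta-\eta_v)_+$, and $\Delta_v\le0$ whenever $\eta_v<\theta$. So the term of $v$ in~\eqref{eq:direction} equals
\[
-\Delta_v^2-|\Delta_v|(\theta-\eta_v)_+-2\theta\eta_v\Delta_v\ \le\ -\tfrac12\Delta_v^2-|\Delta_v|(\theta-\eta_v)_++2\theta^2\eta_v.
\]
Let $a=\delta\theta/(8h)$. If $\eta_v\le\theta/2$, then $(\theta-\eta_v)_+\ge a$. If $\eta_v>\theta/2$, then $\frac12\Delta_v^2\ge a|\Delta_v|-\frac12a^2\ge a|\Delta_v|-a^2\eta_v/\theta$. The left side of~\eqref{eq:direction} is therefore at most
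\[
-a\|\Delta\|_1+\Big(\frac{a^2}{\theta}+2\theta^2\Big)\|\eta\|_1\le\Big(-\frac{a\delta}2+\frac{a\delta}8+\frac{a\delta}8\Big)\ell(y)=-\gamma\,\ell(y).\qedhere
\]
\end{proof}

An \emph{update of duration $\rho\le\gamma\delta/h$} changes $x$ so that each $y_v$ becomes $y_v+\rho(y_v^+-y_v)/w_v$. We measure progress towards a state $Y$ by the potential
\[
\Psi(x,Y)=\sum_vw_v\Big(\tfrac12|x_v-Y(v)|^2+\theta|x_v-Y(v)|\Big).
\]

\begin{lemma}\label{lem:update}
Consider an update of duration $\rho$ from $x$ to $x'$, and let $\ell$ be the loss before it. Then $\sum_vw_v|x'_v-x_v|\le2h\ell\rho$, and for every state $Y$,
\[
\Psi(x',Y)-\Psi(x,Y)\le\rho\cdot\min\big\{\gamma\big(|X+Y|-(1-2\delta)\ell\big),\ 4h\ell\big\}.
\]
\end{lemma}
\begin{proof}
The first bound holds because $\|y^+-y\|_1\le2h\ell$. It implies the bound $4h\ell\rho$, since $p^2/2+\theta p$ is $2$-Lipschitz on $[0,1]$.

For the remaining bound, let $\eta_v=(X+Y)(v)$. Then $\ell(\eta)=|X+Y|$ and $|x_v-Y(v)|=|y_v-\eta_v|=\eta_v+(1-2\eta_v)y_v$. So the change in $\Psi$ is $\rho$ times the left side of~\eqref{eq:direction}, plus $\sum_v\rho^2(y_v^+-y_v)^2/(2w_v)$. This last sum is at most $\rho^2h\ell\le\rho\gamma\delta\ell$.
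\end{proof}

\subsection{From Marginals to Random States}

A $0/1$ vector $\xi$ on the non-root nodes defines the even set
\[
Z(\xi)=\sum_{v:\,\xi_v=1}\big(\{\rep(v)\}+\{\rep(\mathrm{parent}(v))\}\big).
\]
We have $\|Z(\xi)+Z(\xi')\|\le\sum_vw_v|\xi_v-\xi'_v|$. At an internal node $v$, the sum $\sum_{u\in\cF(v)}X(u)$ is even. It follows that $X+Z(\xi)$ is the sum of $\{\rep(v)\}$ over the nodes $v$ that are odd for $x=\xi$.

\begin{definition}[Tight]
A random $0/1$ vector $\xi$ is \emph{tight for $x$} if $\E\xi=x$ and each node $v$ is odd with probability exactly $\ell_v(y)$.
\end{definition}

Tightness does not depend on $X$. At a leaf the condition is automatic, and at an internal node $X$ flips an even number of the coordinates in $\cF(v)$. Adding new nodes with $x_v=\xi_v=0$ preserves tightness. A tight vector satisfies
\begin{equation}\label{eq:tight}
\E|X+Z(\xi)|\le\ell(y)\qquad\text{for every }X.
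\end{equation}

\begin{lemma}\label{lem:couple}
If $\xi$ is tight for $x$, then for every $x'$ it can be coupled with a vector $\xi'$ that is tight for $x'$ and satisfies $\E\sum_vw_v|\xi_v-\xi'_v|\le10\sum_vw_v|x_v-x'_v|$.
\end{lemma}
\begin{proof}
Take $X=\emptyset$. First correct each marginal by flipping bit $v$ on an event of probability $|x_v-x'_v|$. By convexity, any vector with marginals $x'$ makes $v$ odd with probability at least $\ell_v(x')$. We remove the excess at the internal nodes from the top down. At node $v$ we look at the \emph{pattern} of bits on $\cF(v)$, and we flip only bits of children of $v$.

Suppose two different odd patterns have positive probability. They differ in at least two places, and hence at some child. Flip this child on equal masses of the two patterns, using up one of them. Repeat until at most one odd pattern $a$ remains.

Next, suppose an even pattern at distance at least $3$ from $a$ has positive probability, and let $a'$ be a farthest one. It differs from $a$ at two children $c,c'$. Flip $c$ on mass $p$ of $a$, flip $c'$ on another mass $p$ of $a$, and flip both on mass $p$ of $a'$. Take $p$ as large as possible. This uses up $a$ or $a'$ and creates only even patterns closer to $a$, so it can be repeated only finitely often.

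At the end, either $v$ is never odd, or every even pattern that occurs is at distance $1$ from $a$. In the second case $\Pr[v\text{ odd}]=1-\sum_{u\in\cF(v)}|x'_u-a_u|\le\ell_v(x')$. In both cases the excess is gone. Both operations preserve the marginals, and their expected number of flips is twice the excess they remove.

Let $g_i$ be the sum of $|x_v-x'_v|$ over level $i$, and let $\varphi_i\ge g_i$ be the expected total number of flips at level $i$, with $g_h=\varphi_h=0$. When we reach level $i+1$, its total excess is at most $(\varphi_{i+1}+g_i)+(g_{i+1}+g_i)$. Hence $\varphi_i\le5g_i+4\varphi_{i+1}$. Multiplying by $8^{i+1}$ and summing over $i$ proves the lemma.
\end{proof}

\section{Deterministic Rounding}\label{sec:round}

Let $Z_0=\emptyset,Z_1,Z_2,\dots$ be random even sets. At \emph{tick} $s$ we learn the joint distribution of $Z_0,\dots,Z_s$, which involves only points revealed so far. Define the \emph{movement} $b_s=\E\|Z_{s-1}+Z_s\|$ and the \emph{spread} $\sigma_s=\E|Z_s+Z'_s|$, where $Z'$ is an independent copy of the process. Let
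\[
L=\lceil3000\kappa^3/\delta\rceil,\qquad\omega_s=\sigma_s+L^2b_s.
\]
For $s\le0$ we put $Z_s=\emptyset$ and $\omega_s=0$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:round}
A deterministic online algorithm can produce even sets $z_0=\emptyset,z_1,\dots$ and numbers $e_s\ge0$ such that, for every $s$ and every set $X$,
\[
|X+z_s|\le3\,\E|X+Z_s|+e_s.
\]
Moreover, over any initial range of ticks and with $W=\sum_s\omega_s$, we have $\sum_se_s\le\delta W$ and $\sum_s\|z_{s-1}+z_s\|=O(L^2W)$.
\end{theorem}

\subsection{Rounding Bits with a Prescribed Parity}

Let $G(p)=\max(3p-2,\,-3p)$. This function is $3$-Lipschitz and has minimum $G(1/3)=-1$. Also, $G(0)=0$ and $G(1)=1$. For a random set $R$, put $\cG(R)=\sum_vG(\Pr[v\in R])$. For fixed sets $X,z$ and jointly distributed random sets $R,R'$, we have
\begin{equation}\label{eq:G}
|X+z|-3\,\E|X+R|\le\cG(z+R),\qquad|\cG(R)-\cG(R')|\le3\,\E|R+R'|.
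\end{equation}
For the first inequality, let $p=\Pr[v\in z+R]$. The point $v$ contributes $1-3(1-p)$ to the left side if $v\in X+z$, and $-3p$ otherwise.

\begin{lemma}\label{lem:parity}
Let $\zeta_1,\dots,\zeta_k$, with $k\ge1$, be random bits with any joint distribution, and let $c$ be a fixed bit. There are fixed bits $c_1,\dots,c_k$ with $c_1\oplus\dots\oplus c_k=c$ and
\[
\sum_iG(\Pr[\zeta_i\ne c_i])\le G(\Pr[\zeta_1\oplus\dots\oplus\zeta_k\ne c]).
\]
\end{lemma}
\begin{proof}
Let $u_i\le1/2$ be the probability of the less likely value of $\zeta_i$, and order the bits so that $u_1\ge u_2\ge\cdots$. For $i\ge2$, let $c_i$ be the more likely value of $\zeta_i$. This determines $c_1$. Let $p_1=\Pr[\zeta_1\ne c_1]\in\{u_1,1-u_1\}$, and let $p$ be the probability on the right side.

Suppose $u_i\le1/3$ for all $i\ge2$. Since $|p-p_1|\le\sum_{i\ge2}u_i$, we get
\[
G(p)\ge G(p_1)-3\sum_{i\ge2}u_i=G(p_1)+\sum_{i\ge2}G(u_i).
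\]
Otherwise $u_1\ge u_2>1/3$. Then $G(p_1)\le1-3u_1$ and $G(u_2)=3u_2-2$, and the other terms are at most $0$. The sum is at most $-1\le G(p)$.
\end{proof}

\subsection{Description of the Rounding}

Let $r_j=L^j/2$, and let $H$ be the least integer with $r_H\ge\Phi$, so $1\le H\le2\kappa$. We write $N_j(Y)=|Y|_{r_j}$. Level $j\in\{0,\dots,H\}$ is rebuilt at every tick divisible by $L^j$, with higher levels going first. At tick $s$, let $s_j$ denote the tick of its latest rebuild.

Level $j$ stores a map $\pi_j$ that moves points by at most $r_j$, together with three sets. The set $A_j$ is a typical value of $Z_{s_j}$. The set $B_j$ corrects the parities of the clusters of $\pi_j$. The set $T_j$ holds corrections that have no cluster to go to. The \emph{state} of the level is $S_j=A_j+B_j+T_j$, and the output is $z_s=S_0$. At tick $0$ all these sets are empty. We measure the quality of level $j$ by
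\[
\Gamma_j=|T_j|+\cG\big(B_j+\pi_j(A_j+Z_{s_j})\big).
\]

\paragraph{Choosing $A_j$.}
At a rebuild, let $A_j$ be an even set of revealed points that minimises $p_j=\E N_{j-1}(A_j+Z_{s_j})$. To bound $p_j$, define the moving average
\[
a_j(s)=L^{-j}\sum_{s-2L^j<s'\le s}\omega_{s'}.
\]
Its range includes all ticks in $(s_j-L^j,s]$. Let $b$ be the total movement over these ticks, so $b\le L^{j-2}a_j(s)$. For each $s'\in(s_j-L^j,s_j]$, we have $p_j\le\E N_{j-1}(Z'_{s_j}+Z_{s_j})\le\sigma_{s'}+2b/r_{j-1}$. We average this over $s'$ and use $4L\le L^2$. At every tick $s$ we obtain
\begin{equation}\label{eq:stale}
p_j\le a_j(s),\qquad\E\|Z_{s_j}+Z_s\|\le L^{j-2}a_j(s),\qquad\E N_{j-1}(A_j+Z_s)\le2a_j(s).
\end{equation}

\paragraph{Choosing $\pi_j$.}
We choose $\pi_j$ so that a perturbation at the next smaller scale hardly affects it. Precisely, let $Y=A_j+Z_{s_j}$, and let $\pi'$ be an independent random map of radius $r_{j-1}$. We will ensure that
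\begin{equation}\label{eq:stable}
\E\big|\pi_j(Y)+\pi_j(\pi'(Y))\big|\le24\kappa^2p_j/L.
\end{equation}

At the top level, $\pi_H$ sends every point to the first point, and $B_H=T_H=\emptyset$. Every even set is mapped to $\emptyset$. Hence~\eqref{eq:stable} holds and $\Gamma_H=0$.

Now consider a rebuild of level $j<H$ at tick $s$. Call $a=a_j(s)+a_{j+1}(s)$ the \emph{weight} of the rebuild. Let $\bar A,\bar B,\bar T,\bar\pi$ be the data of level $j+1$, and put
\[
Z=Z_s,\qquad\bar Z=Z_{s_{j+1}},\qquad Y=A_j+Z,\qquad D=A_j+\bar A.
\]
By~\eqref{eq:stale}, $N_j(D)\le2a$. For a map $\pi$, define three non-negative numbers:
\begin{align*}
Q_1&=\E\big|\bar\pi(\bar A+\bar Z)+\bar\pi(\pi(\bar A+Z))\big|,\\
Q_2&=\E\big|\pi(Y+\pi'(Y))\big|,\\
Q_3&=\|D+\pi(D)\|/r_j+|\pi(D)|+\E|\pi(Y)|.
\end{align*}
Suppose $\pi$ is an independent random map of radius $r_j$. We bound the means of these numbers using Lemma~\ref{lem:mapsets} and~\eqref{eq:stale}.
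\begin{itemize}
\item We have $Q_1\le\E|\bar\pi(\bar A+\bar Z)+\bar\pi(\pi(\bar A+\bar Z))|+\E|\pi(\bar Z+Z)|$. The first term has mean at most $24\kappa^2a/L$, by~\eqref{eq:stable} for level $j+1$. Here we use that later points do not affect the distribution of $\pi$ on earlier points. The second term has mean at most $2\kappa L^{j-1}a/r_j=4\kappa a/L$.
\item The mean of $Q_2$ is at most $(2\kappa/r_j)\cdot3\kappa r_{j-1}p_j=6\kappa^2p_j/L$.
\item The mean of $Q_3$ is at most $5\kappa N_j(D)+2\kappa p_j\le12\kappa a$.
\end{itemize}
By Markov's inequality, some outcome $\pi$ satisfies
\begin{equation}\label{eq:Q}
Q_1\le112\kappa^2a/L,\qquad Q_2\le24\kappa^2p_j/L,\qquad Q_3\le48\kappa a.
\end{equation}
We take this outcome as $\pi_j$, so~\eqref{eq:stable} holds. Until the next rebuild, $\pi_j$ sends newly revealed points to themselves.

\paragraph{Choosing $B_j$ and $T_j$.}
Let $R=\pi_j(Y)$, which is a random subset of the image of $\pi_j$. Let $C=\bar B+\bar\pi(\pi_j(D))$. The \emph{fibre} of a point $v$ is the set of points $u$ in the image of $\pi_j$ with $\bar\pi(u)=v$.

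For each $v$ with a non-empty fibre, apply Lemma~\ref{lem:parity} to the bits $\zeta_u=\mathbf 1[u\in R]$ of the fibre and to $c=\mathbf 1[v\in C]$. Put $u$ into $B_j$ if $c_u=1$. Let $F$ be the set of points of $C$ whose fibre is empty, and put $T_j=\bar T+F$. Each point of $F$ lies in $C+\bar\pi(R)$ with probability $1$. Therefore
\begin{equation}\label{eq:fibres}
\bar\pi(B_j)+F=C,\qquad|F|+\cG(B_j+R)\le\cG(C+\bar\pi(R)).
\end{equation}

\subsection{Analysis of the Rounding}

\begin{lemma}\label{lem:rebuild}
After a rebuild of level $j<H$ with weight $a$, the set $S_j$ is even, and
\[
\Gamma_j\le\Gamma_{j+1}+336\kappa^2a/L,\qquad\|S_j+S_{j+1}\|\le r_{j+1}(\Gamma_j+240\kappa a).
\]
\end{lemma}
\begin{proof}
We have $C+\bar\pi(R)=\bar B+\bar\pi(\pi_j(\bar A+Z))$. By~\eqref{eq:fibres} and~\eqref{eq:G},
\[
\Gamma_j\le|\bar T|+\cG\big(\bar B+\bar\pi(\pi_j(\bar A+Z))\big)\le\Gamma_{j+1}+3Q_1.
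\]
Next, let $J=B_j+\pi_j(D)$. The identity in~\eqref{eq:fibres} says that $\bar B+F=\bar\pi(J)$. Hence
\[
S_j+S_{j+1}=D+B_j+\bar B+F=\big(D+\pi_j(D)\big)+\big(J+\bar\pi(J)\big).
\]
Both brackets are even sets, so $S_j$ is even by induction from $S_H=A_H$. Their matching costs are at most $r_jQ_3$ and $r_{j+1}(|B_j|+Q_3)$. Finally,~\eqref{eq:G} with $X=\emptyset$ gives $|B_j|\le\cG(B_j+R)+3\,\E|R|\le\Gamma_j+3Q_3$. The lemma now follows from~\eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $e_s$ be $336\kappa^2/L$ times the total weight of the latest rebuilds of levels $0,\dots,H-1$. By Lemma~\ref{lem:rebuild}, $\Gamma_0\le e_s$. Level $0$ is rebuilt at every tick, and $\pi_0$ is the identity. So~\eqref{eq:G} gives
\[
|X+z_s|\le|T_0|+|X+A_0+B_0|\le3\,\E|X+Z_s|+\Gamma_0.
\]

Among the multiples $s$ of $L^j$, a given $\omega_{s'}$ occurs in at most $2$ of the averages $a_j(s)$ and in at most $2L$ of the averages $a_{j+1}(s)$. The rebuilds of level $j$ thus have total weight at most $4W/L^j$. Each stays in force for at most $L^j$ ticks, so $\sum_se_s\le(336\kappa^2/L)\cdot4HW\le\delta W$.

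It remains to bound the transitions. A rebuild of level $i\ge j$ stays in force for at most $L^{i-j}$ rebuilds of level $j$. By the same count, the sum of $\Gamma_j$ over all rebuilds of level $j$ is at most $\delta W/L^j$. By Lemma~\ref{lem:rebuild}, the distances $\|S_j+S_{j+1}\|$ over these rebuilds add up to $O(\kappa LW)$.

For the top level, every even set $Y$ has $\|Y\|\le r_HN_{H-1}(Y)$, because all distances are at most $r_H$. Compare the old and new sets $A_H$ through $Z_{s-L^H}$ and $Z_s$, as in~\eqref{eq:stale}. This shows that a rebuild at tick $s$ moves $S_H$ by at most $r_H(a_H(s-L^H)+2a_H(s))$. These moves add up to $O(W)$.

At each tick, we can go from the old $S_0$ up through the old states of the rebuilt levels, and back down through the new ones. Each distance $\|S_j+S_{j+1}\|$ is used once when it is created and once when it is replaced. The total is $O(\kappa LHW)=O(L^2W)$.
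\end{proof}

\section{An Algorithm for MPMD-Size}

We now combine Sections~\ref{sec:frac} and~\ref{sec:round} to prove Theorem~\ref{thm:main}. We first treat $(n,\Phi)$-bounded instances and then remove this assumption. By Lemma~\ref{lem:convert}, it is enough to produce a schedule. Set
\[
\beta=3+\eps,\qquad\delta=\frac{\eps}{20},\qquad\tau=\min\Big\{\frac{\gamma\delta}{h},\ \frac{\delta}{28hL^2}\Big\}.
\]

\subsection{Description of Algorithm}

The algorithm has a virtual clock, and tick $s$ occurs at clock time $s\tau$. It maintains the vector $x$ for every outcome of the random tree. At tick $s$, it uses Lemma~\ref{lem:couple} to pass from $\xi_{s-1}$ to a vector $\xi_s$ that is tight for the current $x$, starting from $\xi_0=0$. It feeds the distribution of $Z_s=Z(\xi_s)$ to Theorem~\ref{thm:round} and receives $z_s$. This distribution includes the randomness of the tree.

In timestep $t$, let $q=|X_t+z_s|$, where $s$ is the latest tick. The algorithm proceeds as follows.
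\begin{enumerate}
\item Set the \emph{charge} of the timestep to $0$, and take $X_t$ as the input set.
\item Run the clock for as long as the charge is less than $f_t(\lceil q/\beta\rceil)$. The ticks divide this period into \emph{pieces}. During a piece, let $\bar\ell$ be the expected loss at its start, and let the charge grow at rate $q+\bar\ell$. At the end of a piece of length $\rho$, apply an update of duration $\rho$ to every $x$. If a tick is due, process it and update $q$.
\item Output the latest $z_s$ as the state for timestep $t$.
\end{enumerate}
The algorithm computes with distributions and never samples from them. Hence $q$, $\bar\ell$, the clock and the output are all deterministic.

\subsection{Cost Analysis}

Fix an offline solution, with states $Y_t$. Put $k_t=|X_t+Y_t|$, $C^*=\sum_t\|Y_{t-1}+Y_t\|$ and $D^*=\sum_tf_t(k_t)$. Consider the run up to the end of any piece. All integrals are over clock time, and we write $K=\int\bar\ell$. We first relate the rounded states to $K$, and then bound $K$.

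\begin{lemma}\label{lem:clock}
We have $\tau W\le3K$ and $\int(q-3\bar\ell)_+\le4\delta K$.
\end{lemma}
\begin{proof}
Let $K_s$ be the integral of $\bar\ell$ between ticks $s$ and $s+1$. By Lemma~\ref{lem:update}, in this interval $x$ moves by at most $2hK_s$ in expected weighted $\ell_1$ distance. Lemma~\ref{lem:couple} gives $b_{s+1}\le20hK_s$.

Consider any moment of the interval, with input set $X$. By~\eqref{eq:loss} and~\eqref{eq:tight}, both $\E|X+Z_s|$ and $\E|X+Z_{s+1}|$ are at most $\bar\ell+4hK_s$. Since $\sigma_{s+1}\le2\,\E|X+Z_{s+1}|$, integrating over a complete interval gives $\tau\sigma_{s+1}\le2(1+4h\tau)K_s$. Thus
\[
\tau W\le(2+8h\tau+20h\tau L^2)K\le3K.
\]
By Theorem~\ref{thm:round}, we have $q\le3\bar\ell+12hK_s+e_s$ throughout the interval. Therefore $\int(q-3\bar\ell)_+\le12h\tau K+\tau\delta W\le4\delta K$.
\end{proof}

\begin{lemma}\label{lem:K}
$K=O\big(\kappa h/(\gamma\delta)\big)\cdot(C^*+D^*)$.
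\end{lemma}
\begin{proof}
Call a piece in timestep $t$ \emph{good} if $q>\beta k_t$, and \emph{bad} otherwise. During a bad piece, the charge of the timestep is below $f_t(\lceil q/\beta\rceil)\le f_t(k_t)$. So the bad pieces contribute at most $D^*$ to the total charge, and hence to $K$. Let $K_g$ be the contribution of the good pieces to $K$. Then $K\le K_g+D^*$.

The potential $\E\Psi(x,Y_t)$ starts at $0$ and is non-negative. By~\eqref{eq:stretch}, the offline transitions raise it by at most $48\kappa hC^*$. We apply Lemma~\ref{lem:update}, using the first term of the minimum on good pieces and the second on bad pieces. This gives
\[
0\le48\kappa hC^*+4hD^*+\gamma\int_{\mathrm{good}}\Big(\frac q\beta-(1-2\delta)\bar\ell\Big).
\]
By Lemma~\ref{lem:clock}, $\int_{\mathrm{good}}q\le(3+4\delta)K_g+4\delta D^*$. Since $1-3/\beta\ge\eps/4=5\delta$, we have $(1-2\delta)-(3+4\delta)/\beta\ge\delta$. It follows that $\gamma\delta K_g\le48\kappa hC^*+(4h+1)D^*$.
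\end{proof}

By Lemma~\ref{lem:clock}, the total charge is at most $5K$. The clock runs only when $q\ge1$, so Lemma~\ref{lem:K} shows that every timestep ends. The delay cost of a timestep is at most its charge, by the stopping rule. The transition cost is $O(L^2W)=O(L^2K/\tau)$.

We have $L=O(\kappa^3/\eps)$, $1/\gamma=O(\kappa^3/\eps^4)$ and $1/\tau=O(\kappa^7/\eps^5)$. So the total cost is
\begin{equation}\label{eq:bounded}
O(\kappa^{18}/\eps^{12})\cdot(C^*+D^*).
\end{equation}
The same bound holds on every prefix of the timesteps, against any solution for that prefix. After scaling all costs so that the smallest distance is $1$, this proves the last statement of Theorem~\ref{thm:main}.

\subsection{Eliminating the Aspect Ratio}\label{sec:guess}

We finish with a guess-and-double argument, as in~\cite{DU}. Let $R(M)=c\,\eps^{-12}\log^{18}M$, for a suitable constant $c$, bound the ratio in~\eqref{eq:bounded} on $(M,M^2)$-bounded instances. Choose $M_0=(2/\eps)^{O(1)}$ such that $2R(M)<M$ for all $M\ge M_0$.

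Let $\OPT_t$ be the least cost of a solution for the first $t$ timesteps, where requests may remain pending at the end. It is non-decreasing in $t$ and at most $\OPT$. While $\OPT_t=0$, we stay in state $\emptyset$ at no cost. Afterwards, let $\lambda$ be the least integer power of $2$ with $\lambda\ge\OPT_t$. Let $M$ be the least number of the form $2^{2^i}$ that is at least $M_0$ and at least the number of requests so far. A \emph{phase} is a maximal period in which $\lambda$ and $M$ do not change.

In each phase, we simulate the algorithm above from the first timestep, using the metric
\[
d'(u,v)=\min\{\max\{d(u,v),\lambda/M\},\ \lambda M\}\qquad(u\ne v),
\]
and we output its current state. After scaling all costs by $M/\lambda$, this instance is $(M,M^2)$-bounded. A solution matches at most $M/2$ pairs, so the optimum under $d'$ is at most $2\lambda$. The simulation therefore costs at most $2\lambda R(M)<\lambda M$. In particular, none of its transitions uses a pair with $d'=\lambda M$, so its cost under $d$ is no larger.

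When a new phase begins, we move from the old simulated state to the new one through $\emptyset$. This costs at most the transition costs of the two simulations. The total cost is thus $O(\sum\lambda R(M))$, where the sum is over the phases. The term $\lambda R(M)$ at least doubles from one phase to the next. In the last phase, $\lambda<2\,\OPT$ and $M\le\max(m,M_0)^2$. Hence the total cost is $O(\eps^{-12}\log^{18}(m/\eps))\cdot\OPT$, and Theorem~\ref{thm:main} follows.\qed

\end{document}
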